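\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Smallest admissible quotients of pure surface braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

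\begin{abstract}
We determine the smallest finite quotients of the pure surface braid group $P_n(\Sigma_g)$ that do not factor through $\pi_1(\Sigma_g)^n$: for all $n,g\geq 2$ they are the two extraspecial groups of order $2^{2g+1}$. If the full twist of two strands is required to have order $m$, the minimum order is $m^{2g+1}$ for all large $g$. We also show that every cover of $\Sigma_g\times\Sigma_g$ branched along the diagonal, Galois or not, has degree at least $2^g$, which is optimal up to a factor of $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g$, and let $\Conf_n(\Sigma_g)$ be the space of ordered $n$-tuples of distinct points on it. The \emph{pure surface braid group}
$$P_n(\Sigma_g)=\pi_1(\Conf_n(\Sigma_g))$$
maps onto $\pi_1(\Sigma_g)^n$, and the kernel is normally generated by the full twists $A_{ij}$ of pairs of strands. Following the terminology of \cite{PS127} for $n=2$, we call a finite quotient $\varphi\colon P_n(\Sigma_g)\to G$ \emph{admissible} if it does not factor through $\pi_1(\Sigma_g)^n$. We number the strands so that $\varphi(A_{12})\neq1$, and call the order of this element the \emph{branching order}. For $n=2$ the admissible quotients are the Galois groups of covers of $\Sigma_g\times\Sigma_g$ branched along the diagonal. When $g\geq2$ these covers are double Kodaira fibrations, and small quotients give fibrations of small signature.

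Causin and Polizzi \cite{CP} constructed admissible quotients of $P_2(\Sigma_g)$ of order $p^{4g+1}$ for primes $p\geq5$, and of order $p^{2g+1}$ for primes $p$ dividing $g+1$. The problem of finding the smallest ones has been studied by Polizzi and Sabatino \cite{PS32,PS127}; see \cite{AMP} for related quotients of full braid groups. By a computer-assisted classification of the admissible quotients of order at most $127$, they showed that the minimum order is $32$ for $g=2$ and $128$ for $g=3$. For $g\geq4$, the best lower bound that we know of is their constant bound $128$.

For the full braid group $B_n(\Sigma_g)$ with $n\geq5$, Tan \cite{Tan} determined the smallest nonabelian quotients. In this paper we adapt Tan's method to find the smallest admissible quotients of $P_n(\Sigma_g)$ in every genus. By a \emph{Heisenberg group of type $(m,g)$} we mean a group $H$ whose center $ZH$ is cyclic of order $m$, with $H/ZH\cong(\ZZ/m\ZZ)^{2g}$. For a prime $m=p$ these are the two extraspecial groups of order $p^{2g+1}$. All logarithms are to base $2$.

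\begin{theorem}[Smallest admissible quotients of $P_n(\Sigma_g)$]\label{main}
Let $n,g,m\geq2$, and let $G$ be an admissible quotient of $P_n(\Sigma_g)$ with branching order $m$.
\begin{enumerate}
\item We have $|G|\geq 2^{2g+1}$. If equality holds then $m=2$ and $G$ is extraspecial.
\item If $g\geq(m+1)\log^2(2m)$ then $|G|\geq m^{2g+1}$. If equality holds then $G$ is a Heisenberg group of type $(m,g)$.
\item Conversely, every Heisenberg group of type $(m,g)$ is an admissible quotient of $P_n(\Sigma_g)$ with branching order $m$.
\end{enumerate}
In particular, the smallest admissible quotients of $P_n(\Sigma_g)$ are exactly the two extraspecial groups of order $2^{2g+1}$.
\end{theorem}

This determines the smallest signature of the associated Kodaira fibrations.

\begin{corollary}\label{signature}
Let $C$ be a smooth complex projective curve of genus $g\geq2$. Every connected Galois cover of $C\times C$ whose branch locus is the diagonal has signature at least $4^g(g-1)$, and this value is attained.
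\end{corollary}

A cover that is not Galois can have much smaller degree than its Galois closure, so Theorem~\ref{main} says little about such covers. Our second result shows that their degree is also exponential in the genus.

\begin{theorem}[Permutation representations]\label{degree}
Let $n\geq2$ and $g\geq1$. If $P_n(\Sigma_g)$ acts on a finite set $\Omega$ and $A_{12}$ acts nontrivially, then $|\Omega|\geq2^g$. There is a transitive action of this kind with $|\Omega|=2^{g+1}$.
\end{theorem}

The proof gives a bound that applies to the classical constructions of Kodaira \cite{Kodaira}, Atiyah \cite{Atiyah} and Parshin \cite{Parshin}. Their use of covers of exponentially large degree cannot be avoided.

\begin{corollary}\label{AK}
Let $C$ be a smooth complex projective curve of genus $g\geq1$, and let $B_1\to C$ and $B_2\to C$ be connected \'etale covers of degrees $e_1$ and $e_2$. Let $S\to B_1\times B_2$ be a finite cover of degree $d$, with $S$ normal, whose branch locus is nonempty and lies over the diagonal of $C\times C$. Then $e_1e_2d^2\geq4^g$.
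\end{corollary}

The same method applies to unitary representations. When $A_{12}$ acts by a nontrivial scalar, exponential growth of the dimension is the familiar degeneracy of abelian anyons \cite{IMR,WN}. We do not assume that it acts by a scalar.

\begin{theorem}[Unitary representations]\label{unitary}
Let $n\geq2$ and $g\geq1$. If $A_{12}$ has the eigenvalue $\zeta$ in a unitary representation of $P_n(\Sigma_g)$ of finite dimension $d$, then $\log d\geq g\,|\zeta-1|^2/40$.
\end{theorem}

\begin{remarks}[Smaller cases and sharpness]\leavevmode
\begin{enumerate}
\item For $g=1$ we have $P_2(\Sigma_1)\cong F_2\times\ZZ^2$, and $A_{12}$ is the commutator of a free basis of $F_2$. So the smallest admissible quotient is $S_3$, and for odd $m$ the dihedral group of order $2m$ occurs with branching order $m$.
\item We do not know whether Theorem~\ref{main}(b) holds for all $g\geq2$ when $m\geq3$. Theorem~\ref{degree} determines the minimum degree only up to a factor of $2$, and we do not expect the constant in Theorem~\ref{unitary} to be sharp.
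\item Theorems~\ref{degree} and~\ref{unitary} give the same lower bounds for $B_n(\Sigma_g)$, by restriction to $P_n(\Sigma_g)$.
\end{enumerate}
\end{remarks}

\subsection*{Proof method}
Tan divides the quotients of $B_n(\Sigma_g)$ according to the image of the braid group of a disk. If that image is cyclic then it is central, commutators reproduce the intersection form of the surface, and the rank $2g$ of this form bounds the order from below. Otherwise the quotient is large by a theorem of Kolay \cite{Kolay}.

We divide quotients according to whether the full twist has central image, and in the central case we argue as Tan does. With two strands the braid group of a disk is already cyclic, so Kolay's theorem gives nothing in the other case. Instead we build the surface one band at a time, keeping one strand inside the part built so far and the other outside, and bound the growth of the image at each band by an orbit--stabilizer count. Kolay's proof is also an orbit--stabilizer induction, and one step of a related chain of centralizers appears in \cite[\S4.2]{PS127}. For Theorems~\ref{degree} and~\ref{unitary} we replace the order of the image by an average of logarithms of orbit sizes or dimensions.

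Section~\ref{sec:sweeps} describes the band decomposition. Section~\ref{sec:quotients} proves Theorem~\ref{main} and Corollary~\ref{signature}, and Section~\ref{sec:reps} proves the remaining results.

\section{Sweeps}\label{sec:sweeps}

Let $F$ be a compact oriented surface of genus $g\geq1$ with one boundary component. We regard $F$ as the complement in $\Sigma_g$ of an open disk containing the last $n-2$ points. This gives a homomorphism $P_2(F)\to P_n(\Sigma_g)$, and all our lower bounds will be proved for $P_2(F)$.

An \emph{arc} is an embedded oriented arc $s$ in $\Int F$. Its endpoints form a point of $\Conf_2(F)$, and we write $z_s$ for their positive full twist in a disk neighborhood of $s$. Any two arcs are isotopic, and an isotopy traces out a path in $\Conf_2(F)$ that conjugates one full twist to the other. We compose paths from right to left. A move of the first point and a move of the second point commute whenever they follow disjoint paths in $F$.

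\begin{construction}[Sweep]\label{sweep}
Write $F$ as a disk $L_0$ with $g$ interlocking pairs of bands attached in the standard pattern, together with a collar along the resulting boundary circle. Choose any order on the pairs, and any order within each pair. This numbers the bands $h_1,\dots,h_{2g}$; note that any band can be taken as $h_1$. Put
$$L_k=L_0\cup h_1\cup\dots\cup h_k,\qquad R_k=\overline{F-L_k}\qquad(0\leq k\leq 2g).$$
Both subsurfaces are connected. The curve $\partial L_k$ has one component if $k$ is even and two if $k$ is odd.
\end{construction}

\begin{definition}\label{karcs}
A \emph{$k$-arc} is an arc from $\Int L_k$ to $\Int R_k$ that meets $\partial L_k$ in one point. Two $k$-arcs that cross the same component of $\partial L_k$ are isotopic through $k$-arcs. A real function $f$ on $k$-arcs is \emph{invariant} if it is constant along such isotopies. It then has one value for each component of $\partial L_k$, and we write $\overline f$ for the mean of these values.
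\end{definition}

Fix $k\geq1$. Choose coordinates $(u,v)\in(-3,3)^2$ near $h_k$ in which
$$h_k=[-1,1]^2,\qquad L_{k-1}=\{|u|\geq1\},\qquad R_k=\{|u|\leq1,\ |v|\geq1\}.$$
The \emph{corner arcs} of $h_k$ are the four straight segments from $(\pm2,0)$ to $(0,\pm2)$. Each passes through a corner of $h_k$. Starting from the endpoints of any corner arc, let $x$ move the first point along the horizontal axis to the opposite position, and let $y$ move the second point along the vertical axis to the opposite position. Thus $x$ takes place in $\Int L_k$ and $y$ takes place in $\Int R_{k-1}$.

\begin{lemma}[Crossing a band]\label{band}\leavevmode
\begin{enumerate}
\item Let $j\in\{k-1,k\}$. The corner arcs of $h_k$ are $j$-arcs, and any invariant function $f$ on $j$-arcs has mean $\overline f$ on these four arcs.
\item The moves $x$ and $y$ are traced out by isotopies from one corner arc to another. Starting from a corner arc $s$, we have $xy=yx\,z_s^{\pm1}$.
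\item Let $x'$ move the first point within $\Int L_{k-1}$, and let $y'$ move the second point within $\Int R_k$. Then $x'$ commutes with $y$ and $y'$, and $y'$ commutes with $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim is visible in the coordinates. If $k$ is even, the two attaching sides of $h_k$ lie on different components of $\partial L_{k-1}$. If $k$ is odd, its two free sides lie on different components of $\partial L_k$. So the four corners are always equally distributed among the components of $\partial L_j$.

(b) For the isotopies, keep the two points joined by a straight segment. Along the loop $(yx)^{-1}xy$ the difference of the two points runs once around the square with vertices $(\pm2,\pm2)$, so this loop is a full twist in the coordinate disk.

(c) In each case the two paths are disjoint.
\end{proof}

Since $L_{k-1}$ and $R_k$ are connected, we can choose $x'$ and $y'$ with the same endpoints as $x$ and $y$. By (b) and (c), the loops $\tilde x=x'^{-1}x$ and $\tilde y=y'^{-1}y$ then satisfy
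\begin{equation}\label{square}
\tilde x\tilde y=(x'y')^{-1}xy=(x'y')^{-1}yx\,z_s^{\pm1}=\tilde y\tilde x\,z_s^{\pm1}.
\end{equation}

Now fix an arc $s_0$ from a point $p\in\Int L_0$ to a point $q$ in the collar, crossing $\partial L_0$ once and missing the bands. It is a $k$-arc for every $k$. Base $P_2(F)$ at $(p,q)$ and put $z=z_{s_0}$. The image of $z$ in $P_n(\Sigma_g)$ is conjugate to $A_{12}$. Moving one point at a time gives subgroups
$$1=X_0\leq X_1\leq\dots\leq X_{2g},\qquad Y_0\geq Y_1\geq\dots\geq Y_{2g}$$
of $P_2(F)$, where $X_k$ is the image of $\pi_1(L_k,p)$ and $Y_k$ is the image of $\pi_1(R_k,q)$. We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$, so that
\begin{equation}\label{identities}
[a,bc]=[a,c]\,[a,b]^c,\qquad [ab,c]=[a,c]^b\,[b,c].
\end{equation}
The next lemma takes the place of a presentation.

\begin{lemma}[Triangular relations]\label{triangular}\leavevmode
\begin{enumerate}
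\item $X_k$ commutes with $Y_k$.
\item For $1\leq k\leq2g$ there are $x_k\in X_k$ and $y_k\in Y_{k-1}$ with $[y_k,x_k]=z^{\pm1}$. The underlying loops in $F$ have algebraic intersection number $\pm1$.
\item $[Y_0,X_{2g}]$ lies in the normal closure of $z$.
\item Every conjugate of $z$ in $P_2(F)$ has the form $z^u$ with $u\in\ang{X_{2g},z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The interiors of $L_k$ and $R_k$ are disjoint.

(b) Every component of $\partial L_{k-1}$ meets $h_k$. Shrink $s_0$ and slide it along $\partial L_{k-1}$ until it first reaches a corner of $h_k$. This gives an isotopy from $s_0$ to a corner arc $s$ during which the endpoints stay in $\Int L_{k-1}\times\Int R_k$. Transport along it identifies $z$ with $z_s$, and identifies $X_k$ and $Y_{k-1}$ with the corresponding groups at the endpoints of $s$. Take $x_k=\tilde x$ and $y_k=\tilde y$ in \eqref{square}. These loops cross only at the center of $h_k$.

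(c) The quotient of $P_2(F)$ by the normal closure of $z$ is $\pi_1(F)\times\pi_1(F)$.

(d) Forgetting the first point gives a homomorphism $P_2(F)\to\pi_1(F,q)$ with kernel $\pi_1(F-q,p)=\ang{X_{2g},z}$. The centralizer of $z$ maps onto $\pi_1(F,q)$, because an isotopy can carry $s_0$ around any loop and back to itself. So $P_2(F)$ is the product of this centralizer and $\ang{X_{2g},z}$.
\end{proof}

\section{Minimal admissible quotients of $P_n(\Sigma_g)$}\label{sec:quotients}

We first realize all Heisenberg groups as admissible quotients (Lemma~\ref{existence}). We then bound the order of a quotient when $z$ is central (Proposition~\ref{central}) and when it is not (Proposition~\ref{noncentral}).

The construction uses the method of Causin and Polizzi \cite{CP}, which is to match the class of a central extension with the class of the diagonal. The matrix $T$ below is what removes their condition $p\mid g+1$.

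\begin{lemma}\label{existence}
Let $n,m\geq2$ and $g\geq1$, and let $H$ be a Heisenberg group of type $(m,g)$. There is a surjection $P_n(\Sigma_g)\to H$ that sends $A_{12}$ to a generator of $ZH$.
\end{lemma}

\begin{proof}
By forgetting strands we may assume that $n=2$. Identify $ZH$ with $\ZZ/m\ZZ$. The commutator defines an alternating form $\omega$ on $V=H/ZH$. Its radical is trivial and $V$ is a finite free $\ZZ/m\ZZ$-module, so $\omega$ is unimodular and has a symplectic basis $e_1,f_1,\dots,e_g,f_g$.

Let $T\in\mathrm{GL}_g(\ZZ)$ be the companion matrix of $1+t+\dots+t^g$. Its eigenvalues are the nontrivial $(g+1)$-st roots of unity, so $\tr T=\tr T^{-1}=-1$. Let $a_1,b_1,\dots,a_g,b_g$ be a standard symplectic basis of $H_1(\Sigma_g;\ZZ)$, and define $\psi_1,\psi_2\colon H_1(\Sigma_g;\ZZ)\to V$ by
$$\psi_1(a_i)=\sum_jT_{ji}e_j,\quad\psi_1(b_i)=f_i,\qquad\psi_2(a_i)=e_i,\quad\psi_2(b_i)=\sum_j(T^{-1})_{ij}f_j.$$
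Then for all homology classes $u,v$ and for $r=1,2$ we have
\begin{equation}\label{psi}
\omega(\psi_1u,\psi_2v)=u\cdot v,\qquad\sum_i\omega(\psi_ra_i,\psi_rb_i)=-1.
\end{equation}

Pull back the central extension $H\to V$ along the surjection $\psi=\psi_1+\psi_2\colon\pi_1(\Sigma_g^2)\to V$. This gives a class
$$\varepsilon\in H^2(\Sigma_g^2;\ZZ/m\ZZ)=\Hom(H_2(\Sigma_g^2;\ZZ),\ZZ/m\ZZ).$$
Up to a global choice of sign, the value of $\varepsilon$ on a closed oriented surface with standard generators $\alpha_i,\beta_i$ is $\sum_i\omega(\psi\alpha_i,\psi\beta_i)$. The group $H_2(\Sigma_g^2;\ZZ)$ is generated by $\Sigma_g\times\mathrm{pt}$, $\mathrm{pt}\times\Sigma_g$ and the tori $u\times v$. By \eqref{psi}, $\varepsilon$ takes the values $-1$, $-1$ and $u\cdot v$ on these. Their intersection numbers with the diagonal $\Delta$ are $1$, $1$ and $-u\cdot v$. Hence $-\varepsilon$ is Poincar\'e dual to $\Delta$, and $\varepsilon$ vanishes on $\Sigma_g^2-\Delta$.

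It follows that $\psi$ lifts to a homomorphism $\varphi\colon P_2(\Sigma_g)\to H$. By Lemma~\ref{triangular}(b) and \eqref{psi}, we have $\varphi(z)=\pm\omega(\psi_1x_1,\psi_2y_1)=\pm1$ in $ZH$. So the image of $\varphi$ contains $ZH$, and $\varphi$ is onto.
\end{proof}

For the lower bounds, let $\Gamma$ be a finite quotient of $P_2(F)$ in which $z$ has order $m\geq2$. We use the same letters for elements and subgroups of $P_2(F)$ and for their images in $\Gamma$. The following lemma is the counterpart of the linear independence argument in \cite[\S3]{Tan}.

\begin{lemma}[Commutator pairing]\label{pairing}
Suppose that $\ang z$ is normal in $\Gamma$. Let $K\subset\{1,\dots,2g\}$, and for $k\in K$ let $x_k\in X_k$ and $y_k\in Y_{k-1}$ commute with $z$ and satisfy $[y_k,x_k]=z^{\pm1}$. Put $A=\ang{x_k:k\in K}$ and $B=\ang{y_k:k\in K}$. Then
$$\beta\colon\ang{A,z}\to\ang z^K,\qquad a\mapsto([y_k,a])_{k\in K}$$
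is a homomorphism that kills $z$ and maps $A$ onto $\ang z^K$. Also $|B|\geq m^{|K|}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{triangular}(c) we have $[B,A]\leq\ang z$, and $z$ commutes with $A$ and $B$. So by \eqref{identities} the commutator is multiplicative in each variable. By Lemma~\ref{triangular}(a) we have $[y_k,x_i]=1$ for $i<k$. The matrix $([y_k,x_i])_{k,i\in K}$ is therefore triangular, with generators of $\ang z$ on the diagonal. Hence both $\beta|_A$ and the map $B\to\ang z^K$, $b\mapsto([b,x_i])_{i\in K}$, are onto.
\end{proof}

\begin{proposition}[Central case]\label{central}
If $z$ is central in $\Gamma$ then $m^{2g+1}$ divides $|\Gamma|$. If moreover $|\Gamma|=m^{2g+1}$, then $\Gamma$ is a Heisenberg group of type $(m,g)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{pairing} with $K=\{1,\dots,2g\}$. The image of $\beta$ has order $m^{2g}$ and its kernel contains $\ang z$, which proves the first claim. If $|\Gamma|=m^{2g+1}$ then $\Gamma=\ang{A,z}$ and $\ker\beta=\ang z$. Every central element lies in $\ker\beta$, so $Z\Gamma=\ang z$ and $\Gamma/Z\Gamma\cong(\ZZ/m\ZZ)^{2g}$.
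\end{proof}

\begin{proposition}[Noncentral case]\label{noncentral}
If $z$ is not central in $\Gamma$, then
$$|\Gamma|\geq2\cdot3^{2g-1}\qquad\text{and}\qquad|\Gamma|\geq(2m)^{2g-c},\quad\text{where }c=2m\log(2m).$$
\end{proposition}

\begin{proof}
The group $X_{2g}$ is generated by the loops that pass through a single band. By Lemma~\ref{triangular}(d), one of these loops does not centralize $z$. If $\ang z$ is not normal in $\Gamma$, then for the same reason one of them does not normalize $\ang z$. We may therefore choose $h_1$ so that $X_1$ does not centralize $z$, and so that $X_1$ does not normalize $\ang z$ unless $\Gamma$ does.

For $0\leq k\leq 2g$ let $C_k=\{z^u:u\in X_k\}$. For $k\geq1$ put
$$r_k=|X_k:X_{k-1}|,\qquad D_k=\{[y_k,u]:u\in X_k\}.$$
The size of $D_k$ is the number of $X_k$-conjugates of $y_k$. Since $X_{k-1}$ centralizes $y_k$, we have $|D_k|\leq r_k$, and by \eqref{identities} the set $D_k$ is stable under conjugation by $X_{k-1}$. It contains $1$ and $[y_k,x_k]=z^{\pm1}$. Therefore
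\begin{equation}\label{growth}
r_k\geq|D_k|\geq1+|C_{k-1}|.
\end{equation}
As $|C_1|\geq2$, we get $r_1\geq2$ and $r_k\geq3$ for $k\geq2$. Since $|\Gamma|\geq r_1\cdots r_{2g}$, this proves the first bound. For the second we distinguish two cases.

\smallskip
\emph{Case 1: $\ang z$ is not normal.} For $k\geq1$ the group $\ang{C_k}$ properly contains $\ang z$, so it has order at least $2m$. Let $Q_k$ be the permutation group induced by $X_k$ on $C_k$. The image of $X_{k-1}$ in $Q_k$ maps onto $Q_{k-1}$, so the orders $|Q_k|$ are nondecreasing.

Suppose that $X_{k-1}$ maps onto $Q_k$. Choose $v\in X_{k-1}$ such that $\xi=vx_k$ centralizes $C_k$. By \eqref{identities} we have $[y_k,\xi]=[y_k,x_k]=z^{\epsilon}$ for some sign $\epsilon$, and $D_k$ is stable under $\delta\mapsto z^{\epsilon}\delta^{\xi}$. So $D_k\cap\ang{C_k}$ is stable under left multiplication by $z^\epsilon$. It is also stable under conjugation by $X_{k-1}$, which is transitive on $C_k$. It is therefore stable under left multiplication by all of the finite group $\ang{C_k}$. As it contains $1$, we get $r_k\geq|\ang{C_k}|\geq2m$.

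Now consider an index $k$ with $r_k<2m$. The previous paragraph gives $|Q_k|\geq2|Q_{k-1}|$, and \eqref{growth} gives $|Q_{k-1}|\leq(2m-1)!$. So there are at most $1+\log\bigl((2m-1)!\bigr)\leq c$ such indices, and $|\Gamma|\geq(2m)^{2g-c}$.

\smallskip
\emph{Case 2: $\ang z$ is normal.} Let $K$ be the set of indices $k$ such that $X_{k-1}$ and $X_k$ have the same image in $\Aut\ang z$, and so do $Y_{k-1}$ and $Y_k$. Then $|K|\geq2g-2\log m\geq2g-c$, and $1\notin K$. For $k\in K$, multiply $x_k$ on the left by an element of $X_{k-1}$, and $y_k$ on the left by an element of $Y_k$, so that both commute with $z$. By \eqref{identities} and Lemma~\ref{triangular}(a), this does not change $[y_k,x_k]$.

Let $A$, $B$ and $\beta$ be as in Lemma~\ref{pairing}. Since $1\notin K$, we have $B\leq Y_1$. So $B$ commutes with $X_1$, and hence $z\notin B$. Thus $\beta(A\cap B)$ lies in $(B\cap\ang z)^K$, which has index at least $2^{|K|}$ in $\ang z^K=\beta(A)$. We conclude that
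\[|\Gamma|\geq|AB|=|A:A\cap B|\cdot|B|\geq(2m)^{|K|}\geq(2m)^{2g-c}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (c) is Lemma~\ref{existence}. For the other parts, let $\Gamma\leq G$ be the image of $P_2(F)$. If $z$ is central in $\Gamma$, then Proposition~\ref{central} gives $|G|\geq m^{2g+1}\geq2^{2g+1}$, together with the statements about equality. It remains to show that both inequalities are strict when $z$ is not central, and for this we use Proposition~\ref{noncentral}.

For (a), we have $2\cdot3^{2g-1}>2^{2g+1}$ when $g\geq2$. For (b), put $\ell=\log(2m)$. Then
$$\log\frac{(2m)^{2g-c}}{m^{2g+1}}=2g-2m\ell^2-(\ell-1),$$
which is positive when $g\geq(m+1)\ell^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{signature}]
By Hirzebruch's formula for branched covers, a Galois cover with group $G$ and branching order $m$ has signature $\frac13|G|(2g-2)(1-m^{-2})$; see \cite{CP,PS32}. This is increasing in $|G|$ and in $m$. By Theorem~\ref{main}, its minimum is attained at $|G|=2^{2g+1}$ and $m=2$.
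\end{proof}

\section{Permutation and unitary representations}\label{sec:reps}

In a permutation representation the orbit of a given point need not grow at a given band. We will show that at each band the orbits of one strand or the other grow on average, where the average is taken over the points moved by the full twist.

\begin{proposition}\label{twosided}
Let $P_2(F)$ act on a finite set, with $z$ acting nontrivially. If every $X_{2g}$-orbit has at most $d_1$ points and every $Y_0$-orbit has at most $d_2$ points, then $d_1d_2\geq4^g$.
\end{proposition}

\begin{proof}
Let $E\to\Conf_2(F)$ be the corresponding covering space. For an arc $s$, let $W(s)$ be the set of points over the endpoints of $s$ that are moved by $z_s$. An isotopy of arcs transports these sets bijectively, so they are all nonempty and of the same size.

For $e\in E$ over $\Int L_k\times\Int R_k$, let $\lambda_k(e)$ be the size of its orbit under loops of the first point in $L_k$, and let $\mu_k(e)$ be the size of its orbit under loops of the second point in $R_k$. Both numbers are preserved by transport along paths in $\Int L_k\times\Int R_k$. We therefore have invariant functions on $k$-arcs
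$$a_k(s)=\frac1{|W(s)|}\sum_{e\in W(s)}\log\lambda_k(e),\qquad b_k(s)=\frac1{|W(s)|}\sum_{e\in W(s)}\log\mu_k(e).$$
We claim that for $1\leq k\leq 2g$,
\begin{equation}\label{step}
(\overline a_k-\overline a_{k-1})+(\overline b_{k-1}-\overline b_k)\geq1.
\end{equation}
The claim completes the proof: summing over $k$ and using $\overline a_0,\overline b_{2g}\geq0$ gives
$$2g\leq\overline a_{2g}+\overline b_0=a_{2g}(s_0)+b_0(s_0)\leq\log d_1+\log d_2.$$

To prove \eqref{step}, let $W$ be the disjoint union of the sets $W(s)$ for the four corner arcs $s$ of $h_k$. By Lemma~\ref{band}(b), the moves $x$ and $y$ permute $W$, and $xye\neq yxe$ for every $e\in W$. Call $e\in W$ \emph{$x$-stuck} if $xe=x'e$ for some move $x'$ of the first point within $\Int L_{k-1}$. Call it \emph{$y$-stuck} if $ye=y'e$ for some move $y'$ of the second point within $\Int R_k$. No point is stuck in both ways, since Lemma~\ref{band}(c) would give
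$$yxe=yx'e=x'ye=x'y'e=y'x'e=y'xe=xy'e=xye.$$

Let $e\in W$ have second coordinate $q'$. The component of $E$ over $\Int L_k\times\{q'\}$ that contains $e$ has degree $\lambda_k(e)$. It contains the components of $E$ over $\Int L_{k-1}\times\{q'\}$ through $e$ and through $xe$, which have degrees $\lambda_{k-1}(e)$ and $\lambda_{k-1}(xe)$. So $\lambda_k(e)$ is at least the geometric mean of these two degrees. If $e$ is not $x$-stuck, the two components are distinct, and then
$$\lambda_k(e)\geq\lambda_{k-1}(e)+\lambda_{k-1}(xe)\geq2\sqrt{\lambda_{k-1}(e)\,\lambda_{k-1}(xe)}.$$
Take logarithms and average over $W$. Since $x$ permutes $W$, Lemma~\ref{band}(a) shows that $\overline a_k-\overline a_{k-1}$ is at least the proportion of points of $W$ that are not $x$-stuck. In the same way, $\overline b_{k-1}-\overline b_k$ is at least the proportion that are not $y$-stuck. These proportions add up to at least $1$, which proves \eqref{step}.
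\end{proof}

\begin{proof}[Proof of Theorem~\ref{degree}]
The lower bound is Proposition~\ref{twosided} with $d_1=d_2=|\Omega|$. For the example, consider the permutations
$$(u,t)\mapsto(u+a,\ t+b\cdot u+c)\qquad(a,b\in\mathbb F_2^g,\ c\in\mathbb F_2)$$
of $\mathbb F_2^g\times\mathbb F_2$. They form a transitive Heisenberg group of type $(2,g)$, and Lemma~\ref{existence} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{AK}]
The composite $S\to C\times C$ restricts to a covering space of $\Conf_2(C)$. Since $S$ is normal and the branch locus is nonempty, $z$ acts nontrivially on the fiber. Moving the first point does not change the image in $B_2$, so each $X_{2g}$-orbit has at most $e_1d$ points. Similarly each $Y_0$-orbit has at most $e_2d$ points. Apply Proposition~\ref{twosided}.
\end{proof}

For unitary representations we replace orbit sizes by dimensions and multiplicities. Let a group $A$ act unitarily on a space $V$ of finite dimension $d$, and write $V=\bigoplus_iU_i\otimes M_i$, where the $U_i$ are the distinct irreducible constituents. Let $\eta(A)$ be the self-adjoint operator that acts on $U_i\otimes M_i$ by the scalar $\log(\dim U_i/\dim M_i)$. Its norm is at most $\log d$. Similar quantities appear in the Pimsner--Popa formula for relative entropy \cite{PP}.

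\begin{lemma}\label{compression}
Let $A\leq A'$ be groups acting unitarily on $V$. There is an orthogonal projection $Q$ with $1-Q\leq\eta(A')-\eta(A)$, such that $QxQ$ commutes with $QyQ$ whenever $x\in A'$ and $y$ is an operator commuting with $A$.
\end{lemma}

\begin{proof}
Write $V=\bigoplus_jU'_j\otimes M'_j$ for $A'$, and let $n_{ij}$ be the multiplicity of $U_i$ in $U'_j$. Then
$$U_j'=\bigoplus_iU_i\otimes\CC^{n_{ij}},\qquad M_i=\bigoplus_j\CC^{n_{ij}}\otimes M'_j,$$
and $V$ is the orthogonal sum of the blocks $U_i\otimes\CC^{n_{ij}}\otimes M'_j$. On a nonzero block, $\eta(A')-\eta(A)$ acts by the scalar
$$\log\frac{\dim U'_j}{\dim U_i}+\log\frac{\dim M_i}{\dim M'_j},$$
and both terms are nonnegative. Let $Q$ project onto the sum of the blocks where this scalar is less than $1$. The stated inequality follows.

Each of these blocks has $2\dim U_i>\dim U'_j$ and $2\dim M'_j>\dim M_i$. Hence it has $n_{ij}=1$, and no two of them share the index $i$ or the index $j$. Now $x$ preserves each $U'_j\otimes M'_j$ and acts on its first factor, while $y$ preserves each $U_i\otimes M_i$ and acts on its second factor. So $QxQ$ and $QyQ$ preserve each block $U_i\otimes M'_j$ in the image of $Q$, and act on different tensor factors of it.
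\end{proof}

\begin{proof}[Proof of Theorem~\ref{unitary}]
Regard the representation as a flat Hermitian bundle on $\Conf_2(F)$. For an arc $s$, let $\Pi_s$ be the orthogonal projection onto the $\zeta$-eigenspace of $z_s$. Its rank $w>0$ does not depend on $s$. For a $k$-arc $s$, let $\eta_k$ be the operator $\eta(\pi_1(L_k))$ on the fiber over the endpoints of $s$, where $\pi_1(L_k)$ acts by moving the first point. This operator is preserved by transport along paths in $\Int L_k\times\Int R_k$. So $f_k(s)=\tr(\Pi_s\eta_k)/w$ is an invariant function, and $|f_k|\leq\log d$. It suffices to prove that
\begin{equation}\label{ustep}
\overline f_k-\overline f_{k-1}\geq|\zeta-1|^2/40\qquad(1\leq k\leq2g),
\end{equation}
since summing over $k$ then gives $2\log d\geq2g\,|\zeta-1|^2/40$.

Fix a corner arc $s$ of $h_k$, put $\Pi=\Pi_s$, and let $\tilde x=x'^{-1}x$ and $\tilde y=y'^{-1}y$ be as in \eqref{square}. Identify the fibers at the other three corners with the fiber at $s$ by means of $x'$, $y'$ and $x'y'$. These paths lie in $\Int L_{k-1}\times\Int R_k$, so the identifications preserve $\eta_{k-1}$ and $\eta_k$. By Lemma~\ref{band}(b), the four eigenprojections become $u\Pi u^{-1}$ for $u\in\{1,\tilde x,\tilde y,\tilde x\tilde y\}$.

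Let $Q$ be given by Lemma~\ref{compression} for $\pi_1(L_{k-1})\leq\pi_1(L_k)$. Use the norm $\|T\|^2=\tr(T^*T)/w$ on operators, and put $\epsilon_u=\|(1-Q)u\Pi\|$. By Lemma~\ref{band}(a),
\begin{equation}\label{errors}
\sum_u\epsilon_u^2\leq\frac1w\sum_u\tr\bigl(u\Pi u^{-1}(\eta_k-\eta_{k-1})\bigr)=4(\overline f_k-\overline f_{k-1}).
\end{equation}
By \eqref{square} we have $\tilde x\tilde y\Pi=\zeta^{\pm1}\tilde y\tilde x\Pi$, and in particular $\epsilon_{\tilde y\tilde x}=\epsilon_{\tilde x\tilde y}$. The identity
$$\tilde x\tilde y\Pi-Q\tilde xQ\tilde yQ\Pi=(1-Q)\tilde x\tilde y\Pi+Q\tilde x(1-Q)\tilde y\Pi+Q\tilde xQ\tilde y(1-Q)\Pi$$
shows that its left side has norm at most $\epsilon_{\tilde x\tilde y}+\epsilon_{\tilde y}+\epsilon_1$. The same holds with $\tilde x$ and $\tilde y$ exchanged. Since $\tilde x\in\pi_1(L_k)$ and $\tilde y$ commutes with $\pi_1(L_{k-1})$, the operators $Q\tilde xQ$ and $Q\tilde yQ$ commute. Therefore
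$$|\zeta-1|=\|\tilde x\tilde y\Pi-\tilde y\tilde x\Pi\|\leq2\epsilon_1+\epsilon_{\tilde x}+\epsilon_{\tilde y}+2\epsilon_{\tilde x\tilde y}\leq\Bigl(10\sum_u\epsilon_u^2\Bigr)^{1/2}.$$
Together with \eqref{errors}, this proves \eqref{ustep}.
\end{proof}

\begin{remark}[Punctures and boundary]
The lower bounds use only an embedded copy of $F$, and the examples pull back along the surjection of pure braid groups given by filling in punctures or boundary components. So Theorems~\ref{main}, \ref{degree} and~\ref{unitary} hold as stated for every connected oriented surface of finite type and genus $g$.
\end{remark}

\end{document}
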